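\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{ASSUMPTION}
\newtheorem{remark}[theorem]{REMARK}

\newcommand{\R}{\mathbb R}
\newcommand{\mo}{\mathbf p}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\slim}{s-lim}
\title{A Short Proof of the High-Momenta Estimate for the\\
Klein-Gordon Scattering Operator Outside an Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Klein-Gordon equation with short-range electric and magnetic
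potentials outside a compact set $K\subset\R^3$. Ballesteros and Weder showed that at
high momenta the scattering operator approaches multiplication by two explicit phases,
and they bounded the error. Their reconstruction of the fields and of the Aharonov-Bohm
fluxes rests on this theorem. We give a short, self-contained proof of it, based on one
scalar identity and one lemma on the free evolution. We obtain the same error bounds.
Moreover, our estimate holds in the $L^2$ norm and not only for matrix elements, it
requires less decay of the states, and $K$ can be any compact set.
\end{abstract}

\section{Introduction}

We study a charged relativistic particle of spin zero that moves outside a compact
obstacle $K\subset\R^3$, under the action of an electric potential $A_0$ and a magnetic
potential $A$. Suppose that a wave packet is sent with momentum $v\nu$, $|\nu|=1$, along
lines that avoid the obstacle and the singularities of $A_0$. Ballesteros and Weder
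\cite[Theorem 2.8]{bwkg} proved, with error bounds, that as $v\to\infty$ the scattering
operator multiplies the positive and negative energy components of the packet by
\[
\exp\Big(i\int_{\R}(\pm\nu\cdot A-A_0)(x+r\nu)\,dr\Big).
\]
This is the main theorem of \cite{bwkg}. The results of that paper on inverse scattering
and on the Aharonov-Bohm effect are deduced from it, and it is extended to long-range
magnetic potentials in \cite{bwlr}. Our purpose is to give a simpler proof.

The proof in \cite[Sections 3.3, 3.4 and 3.7]{bwkg} reduces the interaction to a
$2\times2$ matrix potential. The part of this matrix that couples the two signs of the
energy is removed by an integration by parts in time, and the rest is compared with a
time-dependent matrix phase. A commutator estimate then converts the energy scalar
product into the one of $L^2$. These steps rest on a stationary phase lemma and four
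further propagation lemmata. The proof also uses the Schr\"odinger wave operators, the
invariance principle, and the Coulomb gauge constructed in \cite{bw} from the cohomology
of the exterior domain.

We fix the sign of the energy from the start, and we insert a scalar, time-independent
phase in the identification operator. Then the integrand in Cook's method is given
exactly by the three terms in \eqref{T}. The phase makes the first coefficient vanish
along the path of the packet, and the other two terms are of order $1/v$. No coupling
term appears. One lemma on the free evolution estimates all the terms. Finally, we
observe that the incoming and the outgoing wave operators are approximated by the same
vector, so that no scalar product has to be computed. The existence of the wave operators
follows from the same identity, and a mollification provides a regular gauge. We use no
result from \cite{bw} or \cite{bwkg}.

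The tools that we combine are known. The time-dependent approach to high-energy limits is
due to Enss and Weder \cite{ew}. It was applied to the Dirac equation by Jung
\cite{jung1} and to the magnetic Schr\"odinger equation by Arians \cite{arians}. Our
phase is the one of geometrical optics. Time-independent modifiers go back to Isozaki and
Kitada \cite{ik}. They were used for high-energy limits by Nicoleau \cite{n} and for
direct Klein-Gordon scattering by G\'erard \cite{ger}; see also the adaptive gauges in
\cite{jung2}. From \cite{bwkg} we keep the momentum cutoff at scale $v$, the rescaled
stationary phase argument, and the splitting of the time axis at $|t|=v$. The use of
$W_+^*W_+=1$ to obtain estimates in norm appears, for the Schr\"odinger equation, in
\cite{bw,bw2}. Our change of gauge is an instance of de Rham's regularization \cite{dr}.

Section \ref{model} describes the model and states the result, Theorem \ref{main}.
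Section \ref{proofs} contains the proofs. Sections \ref{ham} and \ref{wave} show that the
Hamiltonian and the scattering operator are well defined. The theorem is proved in
Section \ref{high}, and the lemma on the free evolution in Section \ref{tec}.

\section{Description of the Model and Main Result}\label{model}

\subsection{Description of the Model}

\subsubsection{The Obstacle and the Potentials}

Let $K\subset\R^3$ be compact, let $\Lambda:=\R^3\setminus K$, and let $m>0$ be the mass.
We write $\mo:=-i\nabla$ and $\langle x\rangle:=(1+x^2)^{1/2}$. Norms without a subscript
are $L^2$ norms, $\mathbf H^n$ and $\mathbf H^1_0$ are the usual Sobolev spaces, and
$\chi_O$ is the characteristic function of $O$.

\begin{assumption}\label{ass}
The following conditions hold for some $\zeta>1$ and $\mu>2$.
\begin{enumerate}
\item $A:\Lambda\to\R^3$ is continuous and $|A(x)|\le C\langle x\rangle^{-\zeta}$. The
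distribution $B:=\curl A$ belongs to $C^2(\Lambda)$, and
$|\partial^\alpha B(x)|\le C\langle x\rangle^{-\mu}$ for $|\alpha|\le2$.
\item $A_0:\Lambda\to\R$ is measurable, and there are $\varepsilon>0$ and
$0<\delta<1/5$ such that, for $u\in\mathbf H^1_0(\Lambda)$,
\begin{equation}\label{forms}
\|A_0u\|^2\le\|\mo u\|^2+(m^2-\varepsilon)\|u\|^2,\qquad
\|A_0u\|^2\le\delta\|\mo u\|^2+C\|u\|^2 .
\end{equation}
\item There is a real $\kappa\in C^\infty(\R^3)$, equal to $0$ near $K$ and to $1$ near
infinity, such that $\kappa A_0\in C^2(\R^3)$ and
$|\partial^\alpha(\kappa A_0)(x)|\le C\langle x\rangle^{-\zeta}$ for $|\alpha|\le2$.
\end{enumerate}
\end{assumption}

\subsubsection{The Free Klein-Gordon Equation}

Set $B_0:=(\mo^2+m^2)^{1/2}$ and $\cH_0:=\mathbf H^1(\R^3)\oplus L^2(\R^3)$, with
$\|(u_1,u_2)\|_{\cH_0}^2:=\|B_0u_1\|^2+\|u_2\|^2$. The free Hamiltonian, and the unitary
operator $U:\cH_0\to L^2(\R^3)^2$ that diagonalizes it, are
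\[
H_0:=\begin{pmatrix}0&i\\-iB_0^2&0\end{pmatrix},\quad
\dom H_0:=\mathbf H^2(\R^3)\oplus\mathbf H^1(\R^3),\qquad
U:=\frac1{\sqrt2}\begin{pmatrix}B_0&i\\B_0&-i\end{pmatrix}.
\]
One has $UH_0U^{-1}=\diag(B_0,-B_0)$.

\subsubsection{The Interacting Klein-Gordon Equation}

Set $\Pi:=\mo-A$. Let $B_A^2$ be the self-adjoint operator in $L^2(\Lambda)$ associated
with the form
\[
\mathfrak q(u):=\|\Pi u\|^2+m^2\|u\|^2-\|A_0u\|^2,\qquad u\in\mathbf H_0^1(\Lambda),
\]
and let $B_A$ be its positive square root. Set
$\cH:=\mathbf H^1_0(\Lambda)\oplus L^2(\Lambda)$, with
$\|(u_1,u_2)\|_{\cH}^2:=\|B_Au_1\|^2+\|u_2\|^2$. In terms of $\Psi=(u,\partial_tu)$, the
equation $(i\partial_t-A_0)^2u=(\Pi^2+m^2)u$ reads $i\partial_t\Psi=H\Psi$, where
\[
H:=\begin{pmatrix}0&i\\-iB_A^2&2A_0\end{pmatrix},\qquad
\dom H:=\dom B_A^2\oplus\mathbf H^1_0(\Lambda).
\]

\subsubsection{Wave and Scattering Operators}

With the identification operator $J:=\diag(B_A^{-1}\chi_\Lambda B_0,\chi_\Lambda)$ from
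$\cH_0$ to $\cH$, we define, as in \cite{bwkg},
\[
W_\pm:=\slim_{t\to\pm\infty}e^{itH}Je^{-itH_0},\qquad S:=W_+^*W_- .
\]

\subsection{Main Result}

For $\nu\in\mathbb S^2$ let
$\Lambda_{\kappa,\nu}:=\{x\in\R^3:\kappa(x+r\nu)=1\text{ for all }r\in\R\}$, and put
\[
\Theta_\pm(x):=\int_\R(\pm\nu\cdot A-A_0)(x+r\nu)\,dr,\qquad x\in\Lambda_{\kappa,\nu}.
\]
We measure the states and the error by
\[
\|f\|_*:=\sum_{|\alpha|\le2}\|\langle x\rangle^3\partial^\alpha f\|,\qquad
\eta(v):=\begin{cases}v^{1-\zeta},&1<\zeta<2,\\ v^{-1}\ln v,&\zeta=2,\\
v^{-1},&\zeta>2.\end{cases}
\]

\begin{theorem}\label{main}
Under Assumption \ref{ass} the wave operators exist and are isometric, and there is a
constant $C$ such that
\begin{equation}\label{result}
\left\|e^{-iv\nu\cdot x}\,USU^{-1}e^{iv\nu\cdot x}\phi-
\begin{pmatrix}e^{i\Theta_+}&0\\0&e^{i\Theta_-}\end{pmatrix}\phi\right\|
\le C\,\eta(v)\,\|\phi\|_*
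\end{equation}
for all $\nu\in\mathbb S^2$, all $v\ge v_0:=\max(2,32m)$, and all
$\phi\in\mathbf H^2(\R^3)^2$ supported in $\Lambda_{\kappa,\nu}$ with $\|\phi\|_*<\infty$.
\end{theorem}

\begin{remark}
Theorem 2.8 of \cite{bwkg} follows on taking the scalar product with a second state
$\psi$. Indeed, its hypotheses imply Assumption \ref{ass}. Its error, $O(v^{1-\zeta}+1/v)$
for $\zeta\ne2$ and $O(\ln v/v)$ for $\zeta=2$, has the order of $\eta(v)$. It measures
$\phi$ and $\psi$ in the norm
$\sum_{|\alpha|\le2}\|\langle x\rangle^{2l}\partial^\alpha\cdot\|$ with
$l\ge\max(2,\zeta/2)$, which dominates both $\|\cdot\|_*$ and $\|\cdot\|$.
\end{remark}

\section{The Proofs}\label{proofs}

\subsection{General Notation and Two Standard Estimates}

Replacing $\zeta$ by $\min(\zeta,\mu,3)$ does not change $\eta$, because $\mu>2$. Hence
we assume that $\zeta\le\min(\mu,3)$. Functions on $\Lambda$ that vanish near $K$ are
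extended by zero. The sign of the energy is denoted by $\sigma=\pm1$, and we set
\[
I_\sigma g:=2^{-1/2}(B_0^{-1}g,\,-i\sigma g),\qquad g\in L^2(\R^3).
\]
Then $U^{-1}(g_+,g_-)=I_+g_++I_-g_-$, each $I_\sigma$ is an isometry into $\cH_0$, and
$e^{-i\sigma sH_0}I_\sigma=I_\sigma e^{-isB_0}$.

Let $a\in C_0^\infty(\R^3)$, and let $\varphi$ be real and smooth with
$|\nabla\varphi|\ge c>0$ on $\supp a$. Six integrations by parts with the vector field
$|\nabla\varphi|^{-2}\nabla\varphi\cdot\nabla$ give
\begin{equation}\label{nsp}
\Big|\int e^{iN\varphi(q)}a(q)\,dq\Big|\le C|N|^{-6},\qquad N\in\R\setminus\{0\}.
\end{equation}
Here $C$ depends only on $c$, on the measure of $\supp a$, and on bounds on $\supp a$ for
$\partial^\alpha a$ and $\partial^\alpha\nabla\varphi$, $|\alpha|\le6$.

Let $\mathcal D:=\{g:\widehat g\in C_0^\infty(\R^3\setminus\{0\})\}$, which is dense in
$L^2(\R^3)$. If $g\in\mathcal D$, the speed $|p|(p^2+m^2)^{-1/2}$ is bounded below on
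$\supp\widehat g$ by some $2c>0$. Thus \eqref{nsp} gives
$|e^{-isB_0}g(x)|\le C|s|^{-6}$ for $|x|\le c|s|$. It follows that, as $|s|\to\infty$,
\begin{equation}\label{decay}
\|\langle x\rangle^{-\zeta}e^{-isB_0}g\|=O(|s|^{-\zeta})\quad(g\in\mathcal D),
\qquad\text{and hence}\qquad
\langle x\rangle^{-\zeta}e^{-isB_0}\to0\ \text{ strongly}.
\end{equation}

\subsection{The Interacting Hamiltonian}\label{ham}

We first recall the argument for self-adjointness given in \cite{bwkg}. By the
diamagnetic inequality $|\nabla|u||\le|\Pi u|$, the bounds \eqref{forms} hold with $\Pi$
in place of $\mo$. Therefore
\[
\mathfrak q(u)\ge\varepsilon\|u\|^2,\qquad
\|2A_0u\|^2\le\frac{4\delta}{1-\delta}\,\mathfrak q(u)+C\|u\|^2 .
\]
So $\mathfrak q^{1/2}$ is equivalent to the norm of $\mathbf H^1_0(\Lambda)$, and $B_A$ is
well defined and strictly positive. The off-diagonal part of $H$ is unitarily equivalent
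to $\diag(B_A,-B_A)$. Since $4\delta<1-\delta$, the symmetric operator $\diag(0,2A_0)$
has relative bound less than one, and $H$ is self-adjoint by the Kato-Rellich theorem.

We call $A$ \emph{regular} if, in a neighborhood of $\supp\kappa$, it is of class $C^2$
and $|\partial^\alpha A|\le C\langle x\rangle^{-\zeta}$ for $|\alpha|\le2$.

\begin{lemma}[Change of Gauge]\label{gauge}
It is enough to prove Theorem \ref{main} for regular $A$.
\end{lemma}

\begin{proof}
Take $d>0$ such that $\kappa(x)=0$ if $\dist(x,K)\le4d$, and a real
$\rho\in C_0^\infty(\{|y|<d\})$ with $\int\rho=1$. For $\dist(x,K)>d$ put
\[
\lambda_0(x):=\int\rho(y)\int_0^1y\cdot A(x+ry)\,dr\,dy .
\]
For constant $y$ we have $\nabla(y\cdot A)=(y\cdot\nabla)A+y\times B$ in the sense of
distributions. Hence
\[
(A+\nabla\lambda_0)(x)=\int\rho(y)A(x+y)\,dy+\int\rho(y)\int_0^1y\times B(x+ry)\,dr\,dy .
\]
The right-hand side is of class $C^2$, and its derivatives of order at most two are
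$O(\langle x\rangle^{-\zeta})$: differentiate $\rho$ in the first term and $B$ in the
second. In particular $\lambda_0\in C^1$. Multiply $\lambda_0$ by a real smooth function
that is $0$ for $\dist(x,K)\le2d$ and $1$ for $\dist(x,K)\ge3d$, and call the product
$\lambda$. Then $\lambda=O(\langle x\rangle^{-\zeta})$, and $\tilde A:=A+\nabla\lambda$
is regular, satisfies Assumption \ref{ass}, and gives the same $\Theta_\pm$ as $A$.

We mark with a tilde the objects associated with $\tilde A$. As
$\tilde\Pi e^{i\lambda}=e^{i\lambda}\Pi$, the map $e^{i\lambda}:\cH\to\tilde\cH$ is
unitary, $B_{\tilde A}=e^{i\lambda}B_Ae^{-i\lambda}$, and
$\tilde H=e^{i\lambda}He^{-i\lambda}$. Moreover,
$\|(\tilde J-e^{i\lambda}J)\Psi\|_{\tilde\cH}=\|(1-e^{i\lambda})\chi_\Lambda U\Psi\|$, so
that $(\tilde J-e^{i\lambda}J)e^{-itH_0}\to0$ strongly, by \eqref{decay}. Thus, if
$\tilde W_\pm$ exist, then $W_\pm=e^{-i\lambda}\tilde W_\pm$ exist and $S=\tilde S$.
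\end{proof}

From now on $A$ is regular. We come to the identity on which the proof is based.

\begin{lemma}\label{cook}
Let $G=\kappa^2e^{i\theta}$, where $\theta\in C^2(\R^3)$ is real and has bounded first and
second derivatives. Define the bounded operator
\begin{equation}\label{T}
T_G:=2(\nu\cdot\Pi G+\sigma A_0G)+2(\Pi G)\cdot(\mo B_0^{-1}-\nu)
+(\Pi^2G-A_0^2G)B_0^{-1},
\end{equation}
in which $\Pi G$ and $\Pi^2G$ are the functions obtained by applying $\Pi$ and $\Pi^2$ to
$G$. For $g\in\mathbf H^1(\R^3)$, the function
$Y_G(s):=e^{i\sigma sH}GI_\sigma e^{-isB_0}g$ is continuously differentiable in $\cH$,
and
\begin{equation}\label{Y}
\|Y_G'(s)\|_{\cH}\le\|T_Ge^{-isB_0}g\| .
\end{equation}
\end{lemma}

\begin{proof}
The coefficients in \eqref{T} are bounded. (We use $\kappa^2$ so that
$|A_0^2G|=(\kappa A_0)^2$.) Since $G$ vanishes near $K$, multiplication by $G$ is bounded
from $\cH_0$ to $\cH$ and maps $\dom H_0$ into $\dom H$. By the Leibniz rule,
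\begin{equation}\label{leib}
(B_A^2G-GB_0^2)u=2(\Pi G)\cdot\mo u+(\Pi^2G-A_0^2G)u,\qquad u\in\mathbf H^2(\R^3).
\end{equation}
Consequently,
\[
(HG-GH_0)I_\sigma g
=\frac{-i}{\sqrt2}\Big(0,\,(B_A^2G-GB_0^2)B_0^{-1}g+2\sigma A_0Gg\Big)
=\frac{-i}{\sqrt2}\,(0,\,T_Gg).
\]
It remains to note that
$Y_G'(s)=i\sigma e^{i\sigma sH}(HG-GH_0)I_\sigma e^{-isB_0}g$.
\end{proof}

\subsection{The Wave Operators}\label{wave}

\begin{lemma}\label{exist}
The wave operators exist and are isometric, and
$W_\pm=\slim_{t\to\pm\infty}e^{itH}\kappa^2e^{-itH_0}$. In particular,
$W_{\pm\sigma}I_\sigma g=Y_{\kappa^2}(\pm\infty)$.
\end{lemma}

\begin{proof}
For $G=\kappa^2$ the coefficients in \eqref{T} and \eqref{leib} are
$O(\langle x\rangle^{-\zeta})$. By \eqref{decay} and \eqref{Y}, $Y'_{\kappa^2}$ is
integrable if $g\in\mathcal D$. By density, the strong limits of
$e^{itH}\kappa^2e^{-itH_0}$ exist.

Next we show that $(J-\kappa^2)e^{-itH_0}\to0$ strongly. With
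$D:=B_A\kappa^2-\kappa^2B_0$ we have
\[
\|(J-\kappa^2)I_\sigma g\|_{\cH}\le\|(\chi_\Lambda-\kappa^2)g\|+\|DB_0^{-1}g\| .
\]
In view of \eqref{decay}, we only need that $De^{-isB_0}u\to0$ for $u\in\mathcal D$. On
$\mathcal D$ one has $B_AD+DB_0=B_A^2\kappa^2-\kappa^2B_0^2$. We solve this Sylvester
equation in the classical way, integrating the derivative of $e^{-rB_A}De^{-rB_0}$ over
$r>0$:
\[
De^{-isB_0}u=\int_0^\infty e^{-rB_A}(B_A^2\kappa^2-\kappa^2B_0^2)\,e^{-isB_0}e^{-rB_0}u\,dr .
\]
By \eqref{leib} the integrand has norm at most $Ce^{-mr}\|u\|_{\mathbf H^1}$, and by
\eqref{decay} it tends to zero for each $r$ as $|s|\to\infty$. The claim follows by
dominated convergence.

Finally, $\|Je^{-itH_0}\Psi\|_{\cH}=\|\chi_\Lambda Ue^{-itH_0}\Psi\|\to\|\Psi\|_{\cH_0}$
by \eqref{decay}, and so $W_\pm$ are isometric.
\end{proof}

\subsection{High-Momenta Limit of the Scattering Operator}\label{high}

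In what follows $v\ge v_0$, $f$ is a scalar function with $\|f\|_*<\infty$, and the
constants do not depend on $v$, $\nu$, $s$ or $f$. Fix
$\tau\in C_0^\infty(\{|q|<1/32\};[0,1])$ with $\tau=1$ near $0$. We define the free
packet, its rigid approximation, and two weights by
\[
g_s:=e^{-isB_0}e^{iv\nu\cdot x}\tau(\mo/v)f,\qquad
f_s(x):=e^{iv(\nu\cdot x-s)}f(x-s\nu),\qquad
w_\pm(x):=1+\max(0,\pm\nu\cdot x).
\]
The next lemma concerns only the free evolution. Its proof is given in Section \ref{tec}.

\begin{lemma}\label{free}
Let $0\le\gamma\le3$, $\pm s\ge0$ and $R:=1+|s|$. Then
\begin{align}
\|w_\pm^{-\gamma}g_s\|&\le CR^{-\gamma}\|f\|_*,\label{a}\\
\|w_\pm^{-\gamma}(\mo B_0^{-1}-\nu)g_s\|+\|w_\pm^{-\gamma}B_0^{-1}g_s\|
&\le Cv^{-1}R^{-\gamma}\|f\|_*,\label{b}\\
\|w_\pm^{-\gamma}(g_s-f_s)\|&\le Cv^{-1}R^{1-\gamma}\|f\|_*.\label{c}
\end{align}
\end{lemma}

Fix $\sigma$, and set
\[
V:=\kappa\,(\nu\cdot A-\sigma A_0),\qquad
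\theta_\pm(x):=\int_{\pm\infty}^0V(x+r\nu)\,dr,\qquad
Pf:=2^{-1/2}e^{iv\nu\cdot x}(f/v,\,-i\sigma f).
\]
As $|\partial^\alpha V(x)|\le C(1+|\nu\cdot x|)^{-\zeta}$ for $|\alpha|\le2$, we have
\begin{equation}\label{theta}
\nu\cdot\nabla\theta_\pm=V,\qquad
|\partial^\alpha\theta_\pm|\le Cw_\pm^{1-\zeta}\quad(|\alpha|\le2).
\end{equation}

\begin{theorem}\label{waveest}
If $f$ is supported in $\Lambda_{\kappa,\nu}$, then
\[
\big\|W_{\pm\sigma}I_\sigma e^{iv\nu\cdot x}f-P(e^{i\theta_\pm}f)\big\|_{\cH}
\le C\eta(v)\|f\|_* .
\]
\end{theorem}

\begin{proof}
We may assume that $\|f\|_*=1$. Take $G:=\kappa^2e^{i\theta_\pm}$ and $g:=g_0$ in Lemma
\ref{cook}. By Lemma \ref{exist},
\begin{equation}\label{split}
(W_{\pm\sigma}-G)I_\sigma g_0=
\big[Y_{\kappa^2}(\pm\infty)-Y_{\kappa^2}(\pm v)\big]
+\big[Y_{\kappa^2}(\pm v)-Y_G(\pm v)\big]
+\big[Y_G(\pm v)-Y_G(0)\big].
\end{equation}
We estimate the three brackets. Throughout, $\pm s\ge0$.

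\emph{First bracket.} The coefficients of $T_{\kappa^2}$ are bounded by
$C\langle x\rangle^{-\zeta}\le Cw_\pm^{-\zeta}$. By \eqref{a} and \eqref{b},
$\|T_{\kappa^2}g_s\|\le C(1+|s|)^{-\zeta}$. By \eqref{Y}, the bracket has norm at most
$Cv^{1-\zeta}$.

\emph{Second bracket.} Its norm is $\|(\kappa^2-G)I_\sigma g_{\pm v}\|_{\cH}$. By
\eqref{theta}, $\kappa^2-G$ and its gradient are bounded by $Cw_\pm^{1-\zeta}$. As the
norm of $\cH$ is equivalent to that of $\mathbf H^1\oplus L^2$, \eqref{a} and \eqref{b}
give the bound
\[
C\Big(\|w_\pm^{1-\zeta}g_{\pm v}\|+\|w_\pm^{1-\zeta}\mo B_0^{-1}g_{\pm v}\|
+\|w_\pm^{1-\zeta}B_0^{-1}g_{\pm v}\|\Big)\le Cv^{1-\zeta}.
\]

\emph{Third bracket.} By \eqref{theta}, the first term of $T_G$ is multiplication by
\[
b:=2(\nu\cdot\Pi G+\sigma A_0G)
=2e^{i\theta_\pm}\big[-i\nu\cdot\nabla(\kappa^2)+(\kappa^2-\kappa)V\big].
\]
This function is bounded and supported in the compact set $\supp(1-\kappa)$, so that
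$|b|\le Cw_\pm^{-\zeta}$. It vanishes on $\Lambda_{\kappa,\nu}$, which contains the
support of $f_s$. Hence $bg_s=b(g_s-f_s)$, and we apply \eqref{c} with $\gamma=\zeta$.
The other two coefficients of $T_G$ are bounded by $Cw_\pm^{1-\zeta}$, again by
\eqref{theta}, and we apply \eqref{b} with $\gamma=\zeta-1$. Together these give
$\|T_Gg_s\|\le Cv^{-1}(1+|s|)^{1-\zeta}$. By \eqref{Y}, the bracket has norm at most
\[
\frac Cv\int_0^v(1+s)^{1-\zeta}\,ds\le C\eta(v).
\]

Thus \eqref{split} has norm at most $C\eta(v)$. It remains to remove the momentum cutoff.
Since $|1-\tau(p/v)|\le C|p|/v$ and $|((p+v\nu)^2+m^2)^{1/2}-v|\le|p|+m$,
\[
\|g_0-e^{iv\nu\cdot x}f\|\le\frac Cv,\qquad
\|I_\sigma e^{iv\nu\cdot x}f-Pf\|_{\cH_0}\le\|(1-B_0/v)e^{iv\nu\cdot x}f\|\le\frac Cv .
\]
Up to errors $C/v\le C\eta(v)$ we can therefore replace $W_{\pm\sigma}I_\sigma g_0$ by
$W_{\pm\sigma}I_\sigma e^{iv\nu\cdot x}f$, and $GI_\sigma g_0$ by $GPf$. Finally,
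$GPf=P(e^{i\theta_\pm}f)$, because $\kappa f=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\phi=(\phi_+,\phi_-)$ and fix $\sigma$. On $\Lambda_{\kappa,\nu}$ we have
$\theta_{-\sigma}-\theta_\sigma=\sigma\int_\R V(x+r\nu)\,dr=\Theta_\sigma$. By
\eqref{theta}, it follows that $\|e^{i\Theta_\sigma}\phi_\sigma\|_*\le C\|\phi\|_*$. We
apply Theorem \ref{waveest} to $W_-$ with $f=\phi_\sigma$, and to $W_+$ with
$f=e^{i\Theta_\sigma}\phi_\sigma$. The two approximating vectors,
$P(e^{i\theta_{-\sigma}}\phi_\sigma)$ and
$P(e^{i\theta_\sigma}e^{i\Theta_\sigma}\phi_\sigma)$, are equal. Hence
\[
\big\|W_-I_\sigma e^{iv\nu\cdot x}\phi_\sigma
-W_+I_\sigma e^{iv\nu\cdot x}e^{i\Theta_\sigma}\phi_\sigma\big\|_{\cH}
\le C\eta(v)\|\phi\|_* .
\]
Sum over $\sigma$ and apply the contraction $e^{-iv\nu\cdot x}UW_+^*$. As $W_+^*W_+=1$,
we obtain \eqref{result}.
\end{proof}

\subsection{The Stationary Phase Argument (Proof of Lemma \ref{free})}\label{tec}

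For $|q|\le1/32$ consider the vectors $\xi:=(\nu+q,m/v)$ and $n:=(\nu,0)$ in $\R^4$, and
put
\[
\omega(q):=|\xi|,\qquad h(q):=\omega(q)-1-\nu\cdot q=|\xi|-n\cdot\xi .
\]
As $v\ge32m$, we have $|\xi-n|\le|q|+m/v\le1/16$. So $h$, $1/\omega$ and each of their
derivatives are bounded uniformly in $v$ and $\nu$. From $2|\xi|\le|\xi|^2+1$ and
$|\xi/|\xi|-n|\le2|\xi-n|$ we get
\begin{equation}\label{h}
0\le h(q)\le q^2+m^2/v^2,\qquad|\nabla h(q)|\le2(|q|+m/v)\le1/8 .
\end{equation}

Let $E:=e^{-isvh(\mo/v)}\tau(\mo/v)$. Since
$((p+v\nu)^2+m^2)^{1/2}=v\,\omega(p/v)=v+\nu\cdot p+vh(p/v)$, we have
\[
g_s(x)=e^{iv(\nu\cdot x-s)}(Ef)(x-s\nu).
\]
Applying $\mo B_0^{-1}-\nu$ or $B_0^{-1}$ to $g_s$ amounts to applying
$(\nabla h)(\mo/v)$ or $v^{-1}\omega(\mo/v)^{-1}$ to $Ef$. Therefore
\eqref{a}--\eqref{c} are all instances of the estimate
\begin{equation}\label{M}
\|w_\pm(x+s\nu)^{-\gamma}Mf\|\le CR^{-\gamma}\|f\|_*,\qquad
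M\in\Big\{E,\ \ v(\nabla h)(\mo/v)E,\ \ \omega(\mo/v)^{-1}E,\ \ \frac vR(E-1)\Big\}.
\end{equation}

These Fourier multipliers have two properties in common. First, by \eqref{h},
$|e^{it}-1|\le|t|$ and $|1-\tau(q)|\le C|q|$, their symbols are bounded by
$C\langle p\rangle^2$. That is,
\begin{equation}\label{M1}
\|Mu\|\le C\|u\|_{\mathbf H^2}.
\end{equation}
Second, apart from the constant $-v/R$ in the last case, each symbol has the form
$v\,a(p/v)e^{-isvh(p/v)}$. Here $\supp a\subset\supp\tau$, and $a$ and each of its
derivatives are bounded uniformly in $v$, $\nu$ and $s$. Hence, for $x\ne0$, the
convolution kernel of $M$ is
\[
k(x)=(2\pi)^{-3}v^4\int e^{iv|x|\varphi(q)}a(q)\,dq,\qquad
\varphi(q):=\frac{x\cdot q-sh(q)}{|x|}.
\]
If $|x|\ge R/4$, then $|s|/|x|\le4$. So each derivative of $\varphi$ is uniformly bounded,
and $|\nabla\varphi|\ge1/2$ by \eqref{h}. Now \eqref{nsp} gives
\begin{equation}\label{M2}
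|k(x)|\le Cv^4(v|x|)^{-6}\le C|x|^{-6}\quad(|x|\ge R/4),\qquad\text{and so}\qquad
\int_{|x|\ge R/4}|k(x)|\,dx\le CR^{-3}.
\end{equation}

We now prove \eqref{M}. On the ball $|x|\le R/2$ we have
$w_\pm(x+s\nu)\ge R-|x|\ge R/2$, and the required bound follows from \eqref{M1}. Outside
this ball we use $w_\pm\ge1$ and write $f=u_1+u_2$, with $u_1:=\tau(x/R)f$. As $\tau=1$
near $0$, we have $\|u_2\|_{\mathbf H^2}\le CR^{-3}\|f\|_*$, and then
$\|Mu_2\|\le CR^{-3}\|f\|_*$ by \eqref{M1}. As $u_1$ is supported in $|x|\le R/4$,
Young's inequality and \eqref{M2} give $\|\chi_{\{|x|>R/2\}}Mu_1\|\le CR^{-3}\|f\|$.
Since $\gamma\le3$, this proves \eqref{M} and the lemma. \qed

\end{document}
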